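\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{numlemma}{Numerical Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title[The entropy-coded Gersho conjecture]
{The entropy-coded Gersho conjecture fails for large $p$ in every dimension $n\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A29, 52C17, 49Q22}
\keywords{Vector quantization, Gersho's conjecture, Zador's constants, entropy coding}

\begin{document}
\begin{abstract}
For Euclidean $p$th-power distortion in any dimension $n\ge2$, Zador's
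variable-rate constant is strictly smaller than his fixed-rate constant
once $p\ge200n$. This disproves the entropy-coded form of Gersho's
conjecture and a conjecture of Bouchitt\'e, Jimenez and Mahadevan.
As $n\to\infty$ the transition takes place at $p=n$. Below it, optimal
cells have asymptotically equal volumes. Above it, their logarithmic
volumes follow a gamma law, and the optimal rate exceeds Shannon's
lower bound by one nat.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^n$ be a cube. A \emph{quantizer} $q$ of $\Omega$
is a finite measurable partition into cells $S_1,\dots,S_N$, together
with points $z_1,\dots,z_N\in\R^n$. Null cells are ignored. Write
$m_i=|S_i|/|\Omega|$. For $1\le p<\infty$ and $0\le\alpha<1$ set
\[
 D_p(q)=\frac1{|\Omega|}\sum_i\int_{S_i}|x-z_i|^p\,dx,\qquad
 H_\alpha(q)=\frac{\log\sum_im_i^\alpha}{1-\alpha},\qquad
 H_1(q)=-\sum_im_i\log m_i .
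\]
Throughout, $s=p/n$, logarithms are natural, and $\kappa_n$ is the
volume of the unit ball. For $0\le\alpha\le1$ define the normalized
moment and its optimal value by
\begin{equation}\label{eq:def}
 E_{p,\alpha}(q)=|\Omega|^{-s}e^{sH_\alpha(q)}D_p(q),\qquad
 C_{p,n}(\alpha)=\inf_qE_{p,\alpha}(q).
\end{equation}
By Lemma~\ref{lem:subdivision}, on the unit cube
\begin{equation}\label{eq:limit}
 C_{p,n}(\alpha)=\lim_{H\to\infty}e^{sH}\inf\{D_p(q):H_\alpha(q)\le H\}.
\end{equation}
Thus $C_{p,n}(0)$ and $C_{p,n}(1)$ are Zador's constants for fixed-rate
and for entropy-coded (variable-rate) quantization~\cite{Zador,GLL}.
The intermediate values are the constants of Bouchitt\'e, Jimenez and
Mahadevan~\cite{BJM}. Since $H_\alpha$ is nonincreasing in $\alpha$,
\[
 C_{p,n}(1)\le C_{p,n}(\alpha)\le C_{p,n}(0).
\]

A tessellation by congruent copies of a bounded cell $V$, each
represented by its copy of the origin, has the same normalized moment
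at fixed and at variable rate, namely
\[
 E_p(V)=|V|^{-1-s}\int_V|x|^p\,dx\ \ge\ C_{p,n}(0).
\]
Gersho's conjecture~\cite{Gersho} asserts that such a tessellation is
optimal. In its entropy-coded form it therefore implies
$C_{p,n}(1)=C_{p,n}(0)$. Whether Zador's two constants agree is an old
question, discussed in~\cite{GN,GLL}. Bouchitt\'e, Jimenez and Mahadevan
conjectured that $C_{p,n}(\alpha)$ does not depend on $\alpha<1$
\cite[Sect.~3.6(ii)]{BJM}, see~\cite[Sect.~1]{BC}.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $0<\alpha\le1$ and $p\ge200n+40\log(1/\alpha)$. Then
\begin{equation}\label{eq:strict}
 C_{p,n}(\alpha)<C_{p,n}(0).
\end{equation}
For $\alpha=1$ and $n=2$, \eqref{eq:strict} holds for all $p\ge60$.
For $n=3$ and $p\ge30$, the Voronoi cell $V$ of every lattice satisfies
$C_{p,3}(1)<E_p(V)$.
\end{theorem}

So both conjectures are false in every dimension $n\ge2$. In large
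dimension we determine the two constants and the exponent at which
they separate. Put
\[
 K_s=(es)^{1/s}\,\Gamma(1+1/s),\qquad
 R_{p,n}(\alpha)=\frac1s\log\bigl(\kappa_n^sC_{p,n}(\alpha)\bigr)+\log K_s .
\]
The redundancy $R_{p,n}(\alpha)$ is the number of nats by which the
optimal rate exceeds Shannon's lower bound at high resolution,
see~\cite{KV}. Zador's random-coding bound
$C_{p,n}(0)\le\Gamma(1+s)\kappa_n^{-s}$ \cite{Zador},
\cite[Sect.~9]{GL} reads
\begin{equation}\label{eq:zador}
 R_{p,n}(0)\le g(s),\qquad g(s)=\log K_s+\frac1s\log\Gamma(1+s).
\end{equation}
Here $g(1)=1$, and $g(s)>1$ for $s\ne1$ by Lemma~\ref{lem:variational}.

\begin{theorem}\label{thm:transition}
For every $n$ and every $p\ge n$ one has $R_{p,n}(1)\le1$.
As $n\to\infty$,
\begin{align}
 R_{p,n}(1)&=g\bigl(\min\{p/n,1\}\bigr)+o(1)
   &&\text{uniformly for }p\ge1,\label{eq:variable}\\
 R_{p,n}(0)&=g(p/n)+o(1)
   &&\text{uniformly for }1\le p\le Mn,\label{eq:fixed}
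\end{align}
for each fixed $M$. For each $\varepsilon>0$ and all sufficiently large
$n$, the inequality $C_{p,n}(1)<C_{p,n}(0)$ holds for every
$p\ge(1+\varepsilon)n$.
\end{theorem}

The transition is also visible in the cells.

\begin{theorem}\label{thm:volumes}
Let $p_n\ge1$ and $s_n=p_n/n\to s\in(0,\infty)$. Let $q_n$ be quantizers
of cubes in $\R^n$ with $E_{p_n,1}(q_n)/C_{p_n,n}(1)\to1$, scaled so that
$\kappa_n^{s_n}D_{p_n}(q_n)=1$. Let $v_n$ be the volume of the cell
containing a uniform random point of the cube. Then, in distribution,
\[
 v_n\longrightarrow
 \begin{cases}
 \Gamma(1+s)^{-1/s},&s\le1,\\[2pt]
 s^{1/s}\,\Gamma(1+1/s)\,e^{-U},&s>1,
 \end{cases}
\]
where $U$ has the density $u^{-1/s}e^{-u}/\Gamma(1-1/s)$ on $(0,\infty)$.
\end{theorem}

For $s>1$ the limit has no atoms. Hence no family of quantizers with a
bounded number of cell volumes is asymptotically optimal. These
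theorems do not decide the fixed-rate form of Gersho's conjecture, and
they do not decide whether Zador's constants are equal for $p=2$.

In dimension one the two constants agree~\cite{GP,KV}. In dimension
two, $C_{p,2}(0)$ is the normalized moment of the regular hexagon, by
the moment theorem of Fejes T\'oth~\cite{FT}, see~\cite[Sect.~1]{BC}.
For $p=n=2$, Bourne and Cristoferi~\cite{BC} proved that
$C_{2,2}(\alpha)=C_{2,2}(0)$ when $\alpha\le0.583$, extending work of
Bourne, Peletier and Theil~\cite{BPT}.

Among three-dimensional lattices, BCC is optimal for $p=2$ by Barnes
and Sloane~\cite{BS}, for $p$ near $2$ by Bourne, Cagnetti and
Roper~\cite{BCR}, and for every $p\ge1$ by Luo~\cite{Luo}. For $p=2$ it
is stable under small periodic perturbations~\cite{AI,LX}, and it beats
the $\mathrm{A15}$ tessellation at variable rate~\cite{SV}. The last
assertion of Theorem~\ref{thm:main} combines Luo's theorem with an
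instability of BCC towards two cell sizes. For $p=2$, the best lattice
in dimension four is $D_4$~\cite{Liu}, and there are periodic sets with
congruent cells that beat the best known lattices in dimensions five
and six~\cite{AD}. In large dimension, lattices attain Zador's quadratic
bound up to an exponentially small error~\cite{Ordentlich}.

The closest earlier result concerns the maximal error, $p=\infty$.
Ling and Li~\cite{LL} constructed randomized quantizers whose entropy is
within one nat of the volume bound. Together with the covering bound of
Coxeter, Few and Rogers~\cite{CFR}, this already separates fixed from
variable rate at $p=\infty$ in large dimension. The theorems above cover
all $n\ge2$ and all $\alpha\in(0,1]$, locate the threshold, and show that
one nat cannot be improved as $n\to\infty$. Our random construction is
of the same type as the Poisson functional representation of Li and
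El~Gamal~\cite{LE}, with a different intensity. Our Gaussian lemma is a
one-sided relative of \v{S}id\'ak's inequality~\cite{Sidak}. Its
comparison with exponentials follows an idea of Szarek and
Werner~\cite{SW}, and the centered truncated exponentials in it are those
used by Mulgund~\cite{Mulgund}.

\paragraph{Outline of the proof.}
\begin{enumerate}
\item \emph{Cell volumes and levels.}
Section~\ref{sec:cells} bounds the entropy saved by unequal cells. It
also writes $\log E_{p,1}(q)$ through the mean of a level function,
whose sublevel sets lie in unions of balls.

\item \emph{Exchange of volume for $p\ge200n$.}
Balls do not tile space, so a good fixed-rate quantizer has many pairs
of close points. Section~\ref{sec:fixed} gives a small region between
each pair to one member. The distortion added decays exponentially in
$p$, while the entropy saved does not depend on $p$.

\item \emph{Poisson comparison for $n\to\infty$.}
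Section~\ref{sec:large} shows that balls of comparable radii and total
density $\lambda$ leave a fraction at least $e^{-\lambda}-o(1)$ of space
uncovered. This reduces the lower bound to a convex problem for the law
of the cell volumes. Its minimizer is a point mass exactly when $s\le1$,
and a Poisson process attains the minimum.

\item \emph{Numerical bounds.}
Section~\ref{sec:numerical} verifies the constants in
Theorem~\ref{thm:main} by hand.
\end{enumerate}

\section{Cell volumes and the normalized moment}\label{sec:cells}

We first relate~\eqref{eq:def} to high-resolution limits and to
tessellations. The two comparisons then rest on the entropy
bound~\eqref{eq:deficit} and on the identity~\eqref{eq:level-mean}.

\begin{lemma}[Subdivision]\label{lem:subdivision}
The value $E_{p,\alpha}(q)$ is unchanged by scaling, and by filling
$\Omega$ with $k^n$ copies of $q$ shrunk by the factor $k$. The points
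$z_i$ in~\eqref{eq:def} may be taken in $\Omega$, and~\eqref{eq:limit} holds.
\end{lemma}

\begin{proof}
Scale invariance is immediate. Subdivision adds $n\log k$ to $H_\alpha$
and multiplies $D_p$ by $k^{-p}$. Projecting $z_i$ onto $\Omega$ does not
increase $D_p$. The expression under the limit in~\eqref{eq:limit} is at
least $C_{p,n}(\alpha)$. Given $q$, take the largest $k$ with
$H_\alpha(q)+n\log k\le H$. Then that expression is at most
$(1+1/k)^pE_{p,\alpha}(q)$, and $k\to\infty$ with $H$.
\end{proof}

\begin{lemma}[Tessellations]\label{lem:periodic}
If congruent copies of a bounded cell $V$ tessellate $\R^n$, then
$C_{p,n}(0)\le E_p(V)$. Suppose that a periodic partition into bounded
cells, with periodically assigned points, has cell volumes
$v_1,\dots,v_k>0$ in one period and mean distortion $D$. Then
\begin{equation}\label{eq:periodic}
 \log C_{p,n}(1)\le\log D-s\,\frac{\sum_jv_j\log v_j}{\sum_jv_j}.
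\end{equation}
\end{lemma}

\begin{proof}
Restrict the partition to a cube $\Omega$ of side $\ell\to\infty$, and use
\begin{equation}\label{eq:entropy-volumes}
 H_1(q)-\log|\Omega|=-\frac1{|\Omega|}\sum_i|S_i|\log|S_i| .
\end{equation}
Only $O(\ell^{n-1})$ cells meet $\partial\Omega$. Each contributes $O(1)$
to this sum, to the number of cells, and to the total distortion.
\end{proof}

For $t\ge0$ and $0<\alpha<1$ put
\[
 h_\alpha(t)=\frac{\alpha t+1-\alpha-t^\alpha}{1-\alpha},\qquad
 h_1(t)=t\log t-t+1 .
\]
For $0<\alpha\le1$ one has $h_\alpha(1)=h_\alpha'(1)=0$ and
$h_\alpha''(t)=\alpha t^{\alpha-2}$. In particular $h_\alpha$ is convex,
and positive away from $1$.

\begin{lemma}[Entropy deficit]\label{lem:deficit}
Let $q$ have $N$ cells, let $|\Omega|=N\kappa_n$, and put
$t_i=|S_i|/\kappa_n$. Then $D_p(q)\ge1/(1+s)$, and for $0<\alpha\le1$,
\begin{equation}\label{eq:deficit}
 \log\bigl(\kappa_n^sE_{p,\alpha}(q)\bigr)
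 \le\log D_p(q)-\frac sN\sum_{i=1}^Nh_\alpha(t_i).
\end{equation}
Null cells may be counted here. If there are none, then
$\kappa_n^sE_{p,0}(q)=D_p(q)$.
\end{lemma}

\begin{proof}
A ball about $z_i$ has the least moment among sets of its volume, so
$\int_{S_i}|x-z_i|^p\,dx\ge\kappa_nt_i^{1+s}/(1+s)$. Since $\sum_it_i=N$,
Jensen's inequality gives the first claim. Next,
$\kappa_n^sE_{p,\alpha}(q)=e^{s(H_\alpha(q)-\log N)}D_p(q)$. For $\alpha<1$,
\[
 H_\alpha(q)-\log N
 =\frac1{1-\alpha}\log\Bigl(1-\frac{1-\alpha}N\sum_ih_\alpha(t_i)\Bigr)
 \le-\frac1N\sum_ih_\alpha(t_i).
\]
For $\alpha=1$ the two outer expressions are equal.
\end{proof}

Define
\[
 f_s(t)=\frac{t^s-1}s\quad(t\ge0),\qquad
 \psi_s(y)=(1+sy)_+^{1/s}\quad(y\in\R).
\]
The function $\psi_s$ is the inverse of $f_s$, extended by zero, and
$\psi_s(y)\le e^y$. The value $f_s(t)$ is nondecreasing in $s$.
Integration by parts gives
\begin{equation}\label{eq:K}
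 \int_\R e^{-y}\psi_s(y)\,dy=\int_0^\infty e^{-f_s(t)}\,dt=K_s\ge1,
\end{equation}
where the inequality uses $f_s\le0$ on $[0,1]$. For a probability
measure $\mu$ on $\R$ put
\begin{equation}\label{eq:Lambda}
 \Lambda_\mu(y)=\int_\R\psi_s(y-w)\,e^w\,d\mu(w)\le e^y .
\end{equation}
Let $r_n=\kappa_n^{-1/n}$ be the radius of the ball of volume one.

\begin{lemma}[Levels]\label{lem:levels}
Scale $q$ so that $\kappa_n^sD_p(q)=1$. Put $w_i=-\log|S_i|$ and
$\mu=\sum_im_i\delta_{w_i}$. For $X$ uniform in $\Omega$, let
\[
 Y=w_i+f_s\bigl(\kappa_n|X-z_i|^n\bigr)\qquad\text{when }X\in S_i .
\]
Then
\begin{equation}\label{eq:level-mean}
 \frac1s\log\bigl(\kappa_n^sE_{p,1}(q)\bigr)=\Ex Y .
\end{equation}
For each $y$ there are open balls of total volume $\Lambda_\mu(y)|\Omega|$
whose union contains $X$ whenever $Y<y$. Those with radius outside
$[r_n/2,2r_n]$ have total volume at most $e^y(5/6)^n|\Omega|$.
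\end{lemma}

\begin{proof}
The scaling makes the mean of the term $f_s$ in $Y$ vanish. So
\eqref{eq:level-mean} follows from~\eqref{eq:entropy-volumes}.
Take the ball about $z_i$ of volume $\psi_s(y-w_i)$. Since
$1/|\Omega|=m_ie^{w_i}$, the total volume is $\Lambda_\mu(y)|\Omega|$.
If the $i$th ball has radius $\varrho r_n>0$, then $s\ge1/n$ gives
$y-w_i=f_s(\varrho^n)\ge n(\varrho-1)$. Hence
\[
 \psi_s(y-w_i)e^{w_i}=\varrho^ne^{w_i}\le e^y(\varrho e^{1-\varrho})^n .
\]
Finally, $\varrho e^{1-\varrho}\le\sqrt e/2<5/6$ for $\varrho\notin[1/2,2]$.
\end{proof}

\section{Comparison in a fixed dimension}\label{sec:fixed}

We prove Theorem~\ref{thm:main} by moving volume between neighboring
cells. The general statement requires no knowledge of the optimal
fixed-rate quantizer. For the hexagonal and BCC lattices a second
variation gives smaller exponents.

\begin{proposition}\label{prop:general}
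Inequality~\eqref{eq:strict} holds for $n\ge2$, $0<\alpha\le1$ and
$p\ge200n+40\log(1/\alpha)$.
\end{proposition}

\begin{proof}
Suppose that $C_{p,n}(\alpha)=C_{p,n}(0)$. By Lemma~\ref{lem:subdivision}
there is a sequence of quantizers $q$, with $N\to\infty$ cells and with
points in $\Omega$, such that $E_{p,0}(q)\to C_{p,n}(0)$. Scale them so
that $|\Omega|=N\kappa_n$. Then $D_p(q)$ is bounded. Since
$E_{p,\alpha}(q)\ge C_{p,n}(0)$, inequality~\eqref{eq:deficit} gives
$\sum_ih_\alpha(t_i)=o(N)$. For each $\varepsilon>0$ there is a constant
$c$ with $|t-1|\le\varepsilon+c\,h_\alpha(t)$ for all $t\ge0$. Therefore
\begin{equation}\label{eq:equal-volumes}
 \sum_i|t_i-1|=o(N).
\end{equation}

\emph{Step 1. Small sets contain few points.}
For $A\subset\R^n$ let $A_L$ be its $L$-neighborhood. If $z_i\in A$,
then $|x-z_i|\ge L$ on $S_i\setminus A_L$. By~\eqref{eq:equal-volumes}
and Markov's inequality,
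\[
 \#\{i:z_i\in A\}\le\sum_{z_i\in A}t_i+o(N)
 \le\frac{|A_L|}{\kappa_n}+\frac{ND_p(q)}{L^p}+o(N).
\]
Thus, if a sequence of sets $A$ has $|A_L|=o(N)$ for every fixed $L$,
then only $o(N)$ of the points lie in $A$.

\emph{Step 2. There are many close pairs.}
Call two distinct indices a close pair if their points are less than
$1.92$ apart and both have distance at least $1$ from $\partial\Omega$.
Attach to the pair the open ball $W\subset\Omega$ of radius $0.01$ about
the midpoint. Every point of $W$ is within $0.97$ of both members.
Choose a maximal family of close pairs that have no index in common
and whose balls are disjoint. Let $J$ be its size. We claim that
\begin{equation}\label{eq:many-pairs}
 \liminf J/N>0 .
\end{equation}

Otherwise $J=o(N)$ along a subsequence. Let $A$ be the union of the
$1$-neighborhood of $\partial\Omega$ and the unit balls about the $J$
midpoints. By Step~1, all but $o(N)$ points lie outside $A$. No two of
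these form a close pair. Indeed, neither index has been used, so by
maximality their midpoint would be within $0.02$ of a chosen midpoint.
Both points would then lie in $A$.

The balls of radius $0.96$ about the points outside $A$ are therefore
disjoint and contained in $\Omega$. Repeating $\Omega$ periodically gives
packings of $\R^n$ with density $(0.96)^n-o(1)$. This contradicts
Numerical Lemma~\ref{num:constants} and proves~\eqref{eq:many-pairs}.

\emph{Step 3. Exchange of volume.}
Remove the $J$ balls $W$ from all cells. Form $q^+$ by giving each ball
to the first index of its pair, and $q^-$ by giving it to the second.
With $\eta=10^{-2n}$, each ball has volume $\eta\kappa_n$, so
\[
 D_p(q^\pm)\le D_p(q)+\frac JN\,\eta\,(0.97)^p .
\]
For each of the $2J$ indices used, $|t_i^+-t_i^-|=\eta$. One of these two
numbers is at least $\eta/2$ away from $1$. Since
$h_\alpha''\ge\alpha(1+\eta/2)^{-2}$ on $(0,1+\eta/2]$,
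\[
 h_\alpha(t_i^+)+h_\alpha(t_i^-)\ge\frac{\alpha\eta^2}{8(1+\eta/2)^2}
 \ge\frac{\alpha\eta^2}9 .
\]
Hence one of the two quantizers, say $q^+$, has
$\sum_ih_\alpha(t_i^+)\ge J\alpha\eta^2/9$. Lemma~\ref{lem:deficit} gives
\[
 \log E_{p,\alpha}(q^+)\le\log E_{p,0}(q)
 +\frac JN\,\eta\Bigl[(1+s)(0.97)^p-\frac{s\alpha\eta}9\Bigr].
\]
By Numerical Lemma~\ref{num:constants}, $(0.97)^p\le\alpha\eta/16$.
Since $s\ge200$, the bracket is a negative constant. Now
\eqref{eq:many-pairs} gives $C_{p,n}(\alpha)<C_{p,n}(0)$, a contradiction.
\end{proof}

\begin{lemma}[Second variation]\label{lem:second}
Let $\mathcal L\subset\R^n$ be a lattice with Voronoi cell $V$ and minimal
distance $d$, whose orthogonal symmetries act transitively on the
shortest vectors. Let $F$ be the facet of $V$ belonging to one of them.
Suppose that a nonzero periodic function $\omega:\mathcal L\to\R$ and a
number $\theta>0$ satisfy
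\[
 \sum_{|z'-z|=d}\bigl(\omega(z)-\omega(z')\bigr)=\theta\,\omega(z)
 \qquad(z\in\mathcal L).
\]
Then $C_{p,n}(1)<E_p(V)$ whenever
\begin{equation}\label{eq:criterion}
 \theta\int_V|x|^p\,dx\int_F|x|^{2-p}\,d\mathcal H^{n-1}>n\,d\,|V|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take a continuous $\chi\ge0$, not identically zero, with compact support
in the relative interior of $F$. Put
$a=\int_F\chi$ and $b=\int_F\chi^2|x|^{p-2}$.
Let $z,z'\in\mathcal L$ satisfy $|z'-z|=d$ and $\omega(z)>\omega(z')$.
Carry $\chi$ to their common facet by a symmetry of $\mathcal L$ taking
$0$ to $z$. With $\nu=(z'-z)/d$, move the layer
\[
 \bigl\{x+u\nu:\ x\text{ in the facet},\
 0<u<\varepsilon(\omega(z)-\omega(z'))\chi(x)\bigr\}
\]
from the cell of $z'$ to the cell of $z$. Do this periodically for all
such pairs. For small $\varepsilon$ the layers are disjoint, and each
lies in the cell from which it is taken.

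The cell of $z$ now has volume $|V|+\varepsilon a\theta\omega(z)$.
Write $\langle\,\cdot\,\rangle$ for the average over a period. Then
$\langle\omega\rangle=0$, and the sum of $(\omega(z)-\omega(z'))^2$ over the
pairs is $\theta\langle\omega^2\rangle$ per lattice point. The quotient
in~\eqref{eq:periodic} increases by
\[
 \frac{\varepsilon^2a^2\theta^2\langle\omega^2\rangle}{2|V|^2}+O(\varepsilon^3).
\]
In a layer,
$|x+u\nu-z|^p-|x+u\nu-z'|^p=pd\,|x-z|^{p-2}u+O(u^2)$.
So the mean distortion increases by
\[
 \frac{\varepsilon^2pd\,b\,\theta\langle\omega^2\rangle}{2|V|}+O(\varepsilon^3).
\]
The right-hand side of~\eqref{eq:periodic} is therefore
\[
 \log E_p(V)+\frac{\varepsilon^2p\,\theta\langle\omega^2\rangle}2
 \left[\frac{d\,b}{\int_V|x|^p\,dx}-\frac{a^2\theta}{n|V|^2}\right]
 +O(\varepsilon^3).
\]
As $\chi$ increases to $|x|^{2-p}$, the ratio $a^2/b$ tends to
$\int_F|x|^{2-p}$. By~\eqref{eq:criterion}, the bracket is negative for a
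suitable $\chi$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:general} is the first assertion.

Take the triangular lattice with $d=2$ and $|V|=2\sqrt3$. Color it
periodically with three colors, so that each point has three neighbors
of each other color. Let $\omega$ take the values $1,0,-1$ on the color
classes. Then $\theta=9$, and Numerical Lemma~\ref{num:hexagon}
gives~\eqref{eq:criterion} for $p\ge60$. Since $E_p(V)=C_{p,2}(0)$
by~\cite{FT}, the second assertion follows.

Take the BCC lattice $2\Z^3\cup(2\Z^3+(1,1,1))$, with $d=\sqrt3$ and
$|V|=4$. Let $\omega=\pm1$ on the two cosets. Then $\theta=16$, and
Numerical Lemma~\ref{num:bcc} gives~\eqref{eq:criterion} for $p\ge30$.
By~\cite[Theorem~1.1]{Luo}, this cell minimizes $E_p$ among the Voronoi
cells of three-dimensional lattices for every $p\ge1$. This gives the
third assertion.
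\end{proof}

\section{Comparison in large dimension}\label{sec:large}

We compare an arbitrary quantizer with one generated by a Poisson
process. Proposition~\ref{prop:cover} bounds the distribution of the
level $Y$ in terms of $\Lambda_\mu$. Lemma~\ref{lem:variational} optimizes
over $\mu$, and Lemma~\ref{lem:poisson} attains the bound.

\begin{proposition}\label{prop:cover}
Fix $M>0$. Let $\Omega\subset\R^n$ be a cube, and let $B_1,\dots,B_N$ be
open balls with radii in $[r/2,2r]$ for some $r>0$. If
$\lambda=\sum_i|B_i|/|\Omega|\le M$, then
\[
 \frac{|\Omega\setminus\bigcup_iB_i|}{|\Omega|}\ge e^{-\lambda}-o(1)
 \qquad(n\to\infty),
\]
where the error depends only on $n$ and $M$.
\end{proposition}

Let $\phi$ and $\Phi$ be the standard normal density and distribution
function, and let $\gamma_n$ be the standard Gaussian measure on $\R^n$.
For a standard normal $Z$, the function
$b+\phi(b)/\Phi(b)=\Ex[b-Z\mid Z\le b]$ has derivative
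$\operatorname{Var}(Z\mid Z\le b)>0$, and it maps $\R$ onto $(0,\infty)$.
Let $c\mapsto b(c)$ be its inverse. As $c\to\infty$ one has
$c\,(c-b(c))\to0$, so
\begin{equation}\label{eq:b-asym}
 -\log\Phi(b(c))=(1+o(1))\,(1-\Phi(c)).
\end{equation}

\begin{lemma}[One-sided product inequality]\label{lem:gauss}
For unit vectors $u_i\in\R^n$ and numbers $c_i>0$, indexed by a finite or
countable set,
\[
 \gamma_n\{x:\ u_i\cdot x\le c_i\text{ for all }i\}\ge\prod_i\Phi(b(c_i)).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that there are finitely many
half-spaces, and we use induction on their number. Let $P$ be their
intersection. The divergence theorem gives
\[
 \xi:=\int_Px\,d\gamma_n=-\sum_ia_iu_i ,
\]
where the $a_i\ge0$ are the Gaussian areas of the facets, and are not
all zero. Since $\sum_ia_i\,u_i\cdot\xi=-|\xi|^2$, some index $i$ has
$u_i\cdot\xi\le0$. Write $c=c_i$ and $b=b(c)$. Let $P'$ be the
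intersection of the other half-spaces. It suffices to prove that
$\gamma_n(P)\ge\Phi(b)\gamma_n(P')$.

Let $h(t)$ be the conditional Gaussian measure of $P'$ given
$u_i\cdot x=t$. By Pr\'ekopa's theorem~\cite{Prekopa}, $h$ is log-concave.
Also
\[
 \int_{-\infty}^ch\phi\,dt=\gamma_n(P)>0,\qquad
 \int_{-\infty}^cth\phi\,dt=u_i\cdot\xi\le0 .
\]
Let $k(t)=Ae^{(c-b)t}$, with $A$ chosen so that
$\int_{-\infty}^ck\phi\,dt=\gamma_n(P)$. Then $k\phi$ is a multiple of the
normal density with mean $c-b=\phi(b)/\Phi(b)$. Hence
\[
 \int_{-\infty}^ctk\phi\,dt=0,\qquad
 \int_c^\infty k\phi\,dt=\frac{1-\Phi(b)}{\Phi(b)}\,\gamma_n(P).
\]

We claim that $h\le k$ on $(c,\infty)$. Suppose that the interval
$I=\{h>k\}$ contains a point beyond $c$. If $I$ misses $(-\infty,c)$, the
equality of masses gives $h=k$ almost everywhere there. Concavity of
$\log(h/k)$ then gives $h\le k$ beyond $c$, a contradiction. Otherwise
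$t_0=\inf I<c$, and $t_0$ is finite by the equality of masses. Then
\[
 \int_{-\infty}^cth\phi\,dt=\int_{-\infty}^c(t-t_0)(h-k)\phi\,dt>0,
\]
again a contradiction. The claim gives
$\gamma_n(P')\le\gamma_n(P)+\int_c^\infty k\phi\,dt=\gamma_n(P)/\Phi(b)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Scale so that $r=1$, and repeat the balls periodically with period cell
$\Omega$. This can only decrease the uncovered fraction. Set
\[
 T=n^{1/4},\qquad \sigma=\sqrt T/n,\qquad k=n-n^{2/3},\qquad L=T^{1/4}.
\]
Let $X$ be uniform in $\Omega$ and let $G$ be an independent standard
Gaussian vector. Then $X+\sigma G$ is uniform modulo the periods. For a
ball of the periodic family, with center $z$ and radius $\varrho$, put
\[
 d=|z-X|,\qquad u=\frac{z-X}d,\qquad
 c=\frac{d^2-\varrho^2+\sigma^2k}{2\sigma d}.
\]
Expanding the square gives
\begin{equation}\label{eq:linearize}
 u\cdot G>c\quad\Longleftrightarrow\quad
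 |X+\sigma G-z|^2<\varrho^2+\sigma^2(|G|^2-k).
\end{equation}
So $X+\sigma G$ is uncovered if $|G|^2\ge k$ and $u\cdot G\le c$ for every
ball. By Chebyshev's inequality, $\Pb(|G|^2<k)\le2n^{-1/3}$.

Let $S(X)$ be the sum of $1-\Phi(c)$ over the periodic family. By
\eqref{eq:linearize}, the translates of a ball $B$ of radius $\varrho$
contribute to $\Ex S(X)$ the amount
\[
 \frac{\kappa_n}{|\Omega|}\,
 \Ex\bigl(\varrho^2+\sigma^2(|G|^2-k)\bigr)_+^{n/2}
 \le\frac{|B|}{|\Omega|}\,\Ex e^{\tau(|G|^2-k)},\qquad
 \tau=\frac{n\sigma^2}{2\varrho^2}\le\frac{2T}n .
\]
For large $n$ the last expectation is
$e^{-\tau k}(1-2\tau)^{-n/2}\le\exp(\tau n^{2/3}+2n\tau^2)=1+o(1)$.
Thus $\Ex S(X)\le(1+o(1))\lambda$.

The inequality $c\le L$ is equivalent to
$(d-L\sigma)^2\le\varrho^2-\sigma^2(k-L^2)$. It implies
$d\le\varrho+L\sigma-\sigma^2(k-L^2)/(2\varrho)$, and hence
\[
 d^n\le\varrho^n\exp\Bigl(2L\sqrt T-\frac{T(k-L^2)}{8n}\Bigr)=o(1)\,\varrho^n .
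\]
By the union bound, with probability $1-o(1)$ every ball has $c>L$.
For such $X$, Lemma~\ref{lem:gauss} and~\eqref{eq:b-asym} give
\[
 \Pb(u\cdot G\le c\text{ for every ball}\mid X)\ge e^{-(1+o(1))S(X)} .
\]
By Jensen's inequality, the uncovered fraction is at least
\[
 \Ex e^{-(1+o(1))S(X)}-o(1)\ge e^{-\lambda}-o(1).\qedhere
\]
\end{proof}

We now describe the optimal law of $w=-\log|S_i|$. Put
$w_s=s^{-1}\log\Gamma(1+s)$. With $U$ as in Theorem~\ref{thm:volumes}, let
\[
 \mu_s=
 \begin{cases}
 \delta_{w_s},&s\le1,\\
 \text{the law of }U+1/s-\log K_s,&s>1,
 \end{cases}
 \qquad \Lambda_s=\Lambda_{\mu_s},
\]
and put $\ell_s=g(\min\{s,1\})-\log K_s$. For $s>1$, in the variable
$u=w-1/s+\log K_s$,
\begin{equation}\label{eq:intensity}
 e^w\,d\mu_s(w)=\frac{u^{-1/s}\,du}{s^{1/s}\,\Gamma(1+1/s)\,\Gamma(1-1/s)}
 \qquad(u>0).
\end{equation}
Since $\psi_s(y-w)=s^{1/s}(y+\log K_s-u)_+^{1/s}$, the beta integral gives
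\begin{equation}\label{eq:Lambda-s}
 \Lambda_s(y)=
 \begin{cases}
 e^{w_s}\psi_s(y-w_s),&s\le1,\\
 (y+\log K_s)_+,&s\ge1.
 \end{cases}
\end{equation}
The two formulas agree at $s=1$.

\begin{lemma}[The limiting problem]\label{lem:variational}
Let $s>0$. Then $\Lambda_s(y)\ge y/2$ for $y\ge0$, and for every
probability measure $\mu$,
\begin{equation}\label{eq:dual}
 \int_\R\bigl(e^{-\Lambda_s}-\one_{\{y<0\}}\bigr)\,dy=\ell_s,\qquad
 \int_\R e^{-\Lambda_s}\Lambda_\mu\,dy\le\int_\R e^{-\Lambda_s}\Lambda_s\,dy .
\end{equation}
Moreover, $g(s)>1$ for $s\ne1$.
\end{lemma}

\begin{proof}
For every $s>0$ write
\[
 \Lambda^\circ(y)=e^{w_s}\psi_s(y-w_s),\qquad \Lambda^*(y)=(y+\log K_s)_+ .
\]
If $\zeta$ is a standard exponential variable, then $e^{-\Lambda^\circ}$ and
$e^{-\Lambda^*}$ are the survival functions of $w_s+f_s(e^{-w_s}\zeta)$ and
$\zeta-\log K_s$. Their means are $w_s$ and $1-\log K_s$. This proves the
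identity in~\eqref{eq:dual}.

For every $s>0$, the bound $e^{-\Lambda^*(y)}\le e^{-y}/K_s$
and~\eqref{eq:K} give
\begin{equation}\label{eq:dual-star}
 \int e^{-\Lambda^*}\Lambda_\mu\,dy
 \le\frac1{K_s}\iint e^{w-y}\psi_s(y-w)\,dy\,d\mu(w)
 =1=\int e^{-\Lambda^*}\Lambda^*\,dy .
\end{equation}
This is the inequality in~\eqref{eq:dual} for $s\ge1$.

For $s\le1$, the function $\psi_s$ is both convex and log-concave.
By Pr\'ekopa's theorem,
\[
 \Psi(w)=e^w\int_\R e^{-\Lambda^\circ(y)}\psi_s(y-w)\,dy
\]
is log-concave. The substitution $t=\psi_s(y-w_s)$ gives
\[
 \Psi'(w_s)=e^{w_s}\int_0^\infty\exp(-e^{w_s}t)\,(t^s-1)\,dt
 =e^{-sw_s}\Gamma(1+s)-1=0 .
\]
Thus $\int\Psi\,d\mu\le\Psi(w_s)$, which is the inequality
in~\eqref{eq:dual} for $s\le1$.

For $s\ge1$, the bound $\Lambda_s(y)\ge y$ follows from $K_s\ge1$.
For $s\le1$, convexity of $\log\Gamma$ gives $\Gamma'(1)\le w_s\le0$, so
$e^{w_s}>1/2$. Also $\psi_s(t)\ge1+t$. Hence $\Lambda_s(y)\ge y/2$
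for $y\ge0$.

Finally, integrate the tangent inequality
$e^{-\Lambda^\circ}\ge e^{-\Lambda^*}(1+\Lambda^*-\Lambda^\circ)$, after subtracting
$\one_{\{y<0\}}$, and use~\eqref{eq:dual-star} with $\mu=\delta_{w_s}$. This
gives $w_s\ge1-\log K_s$. The inequality is strict unless
$\Lambda^\circ=\Lambda^*$, which requires $s=1$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
In the setting of Lemma~\ref{lem:levels}, put
\[
 \Xi=e^{-\Lambda_\mu}-e^{-\Lambda_s}(1+\Lambda_s-\Lambda_\mu)\ge0,\qquad
 \epsilon(L)=e^{-L}+\int_L^\infty(1+y/2)e^{-y/2}\,dy .
\]
For each fixed $L>0$, uniformly in $p\ge1$ and $q$ as $n\to\infty$,
\begin{equation}\label{eq:lower}
 \frac1s\log\bigl(\kappa_n^sE_{p,1}(q)\bigr)
 \ge\ell_s+\int_{-L}^L\Xi\,dy-\epsilon(L)-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cover}, with $M=e^L$, to those balls of
Lemma~\ref{lem:levels} whose radii lie in $[r_n/2,2r_n]$. The other balls
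cover a fraction $o(1)$ of $\Omega$. Hence
\[
 \Pb(Y\ge y)\ge e^{-\Lambda_\mu(y)}-o(1)\qquad(|y|\le L).
\]
Also $\Pb(Y<y)\le\Lambda_\mu(y)\le e^y$ for all $y$. Therefore
\[
 \Ex Y=\int_\R\bigl(\Pb(Y\ge y)-\one_{\{y<0\}}\bigr)\,dy
 \ge\int_{-L}^L\bigl(e^{-\Lambda_\mu}-\one_{\{y<0\}}\bigr)\,dy-e^{-L}-o(1).
\]
Since $e^{-\Lambda_s}(1+\Lambda_s)\le1$, the last integral is at least
\[
 \int_{-L}^L\Xi\,dy
 +\int_{-\infty}^L\bigl(e^{-\Lambda_s}(1+\Lambda_s)-\one_{\{y<0\}}\bigr)\,dy
 -\int_\R e^{-\Lambda_s}\Lambda_\mu\,dy .
\]
By~\eqref{eq:dual}, this is at least
$\int_{-L}^L\Xi\,dy+\ell_s-\int_L^\infty e^{-\Lambda_s}(1+\Lambda_s)\,dy$.
Now use $\Lambda_s(y)\ge y/2$ and~\eqref{eq:level-mean}.
\end{proof}

\begin{lemma}[Poisson construction]\label{lem:poisson}
For every $n$ and every $p>n$, one has $R_{p,n}(1)\le1$.
\end{lemma}

\begin{proof}
Take a Poisson process of points $(z_i,w_i)$ in $\R^n\times\R$ with
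intensity $dz\otimes e^w\,d\mu_s(w)$. Let $\Omega$ be a cube of side at
least one, and retain the points with $z_i\in\Omega$. Assign
$x\in\Omega$ to an index attaining
\[
 Y_\Omega(x)=\min_{z_i\in\Omega}\bigl[w_i+f_s(\kappa_n|x-z_i|^n)\bigr].
\]
The term $f_s$ is bounded on $\Omega$. By~\eqref{eq:intensity}, the $w_i$
are bounded below, and only finitely many lie below any given level.
So this defines, almost surely, a quantizer $q$ with finitely many cells.

Use $-v\log v\le vw+e^{-w}-v$ in~\eqref{eq:entropy-volumes}, and
$s^{-1}\log t\le(t-1)/s$ for the distortion. This gives
\[
 \frac1s\log\bigl(\kappa_n^sE_{p,1}(q)\bigr)
 \le\frac1{|\Omega|}\int_\Omega Y_\Omega(x)\,dx
   +\frac1{|\Omega|}\sum_{z_i\in\Omega}e^{-w_i}-1 .
\]
The sum has expectation $|\Omega|$. Therefore
\begin{equation}\label{eq:poisson-mean}
 R_{p,n}(1)-\log K_s\le\frac1{|\Omega|}\int_\Omega\Ex Y_\Omega(x)\,dx .
\end{equation}

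Let $Y_L$ be the same minimum at $x=0$, taken over all points of the
process with $|z_i|\le L$. As $L\to\infty$ it decreases to a variable
with survival function $e^{-\Lambda_s}$, whose mean is $1-\log K_s$.
By~\eqref{eq:intensity}, the smallest $w_i$ over a fixed ball or cube has
finite mean. Hence $\Ex Y_L\to1-\log K_s$. For the same reason,
$\Ex Y_\Omega(x)$ is bounded above independently of $x$ and $\Omega$, since
each $x$ lies in a unit subcube of $\Omega$. At distance at least $L$ from
$\partial\Omega$ one has $\Ex Y_\Omega(x)\le\Ex Y_L$. In~\eqref{eq:poisson-mean}
let $|\Omega|\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
For every $n$, Lemma~\ref{lem:poisson} for $s>1$ and~\eqref{eq:zador} for
$s\le1$ give $R_{p,n}(1)\le g(\min\{s,1\})$. Lemma~\ref{lem:lower}, with
$n\to\infty$ and then $L\to\infty$, gives the matching lower bound. This
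proves the first assertion and~\eqref{eq:variable}.

For $s\le1$, \eqref{eq:fixed} follows from
$R_{p,n}(1)\le R_{p,n}(0)\le g(s)$. Let $1\le s\le M$, and scale a
quantizer with $N$ cells so that $|\Omega|=N$. Apply
Proposition~\ref{prop:cover} to the balls of volume $t$ about its points.
For each fixed $L$,
\[
 \kappa_n^sE_{p,0}(q)=\kappa_n^sD_p(q)
 \ge\int_0^Ls\,t^{s-1}e^{-t}\,dt-o(1).
\]
As $L\to\infty$ the integral tends to $\Gamma(1+s)$, uniformly for
$1\le s\le M$. With~\eqref{eq:zador}, this proves~\eqref{eq:fixed}.

The continuous function $g$ has a minimum greater than one on
$[1+\varepsilon,6]$. So $R_{p,n}(0)>1$ for these $s$ and all large $n$.
By H\"older's inequality, $s^{-1}\log(\kappa_n^sC_{p,n}(0))$ is
nondecreasing in $p$. For $s\ge6$, this and $K_s\ge1$ give
\[
 R_{p,n}(0)\ge\tfrac16\log720-o(1)>1 .
\]
In both cases $R_{p,n}(0)>R_{p,n}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volumes}]
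Let $\nu_n$ be the law of $-\log v_n$, which is the measure of
Lemma~\ref{lem:levels} for $q_n$. By~\eqref{eq:variable}, the left-hand
side of~\eqref{eq:lower} is $\ell_{s_n}+o(1)$. Since $\Xi\ge0$ and
$\epsilon(L)\to0$ as $L\to\infty$, the integral of $\Xi$ over each bounded
interval tends to zero. On $[-L,L]$, Taylor's formula
and~\eqref{eq:Lambda} give
\[
 \Xi\ge\tfrac12\exp(-e^L)\,(\Lambda_{\nu_n}-\Lambda_{s_n})^2 .
\]
With~\eqref{eq:Lambda-s}, it follows that $\Lambda_{\nu_n}\to\Lambda_s$ in
$L^2_{\rm loc}(\R)$.

Put $k_s(t)=e^{-t}\psi_s(t)$, so that $e^{-y}\Lambda_\mu(y)=(k_s*\mu)(y)$.
The functions $k_{s_n}$ converge uniformly to $k_s$, which is continuous
and vanishes at infinity. Any vague subsequential limit $\nu$ of $\nu_n$
therefore satisfies $k_s*\nu=k_s*\mu_s$. The function $k_s$ is a multiple
of a translated gamma density, so its Fourier transform has no zeros.
Hence $\nu=\mu_s$. This is a probability measure, so $\nu_n\to\mu_s$
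weakly. The formulas in the theorem follow from $v=e^{-w}$ and the
definition of $\mu_s$.
\end{proof}

\section{Appendix: Numerical Computations}\label{sec:numerical}

The following bounds were used in Section~\ref{sec:fixed}. We write
$\beta=p/2$. For a polytope $V$ whose facets $F$ lie at distances $h_F$
from an interior origin, integration along rays gives
\begin{equation}\label{eq:radial}
 \int_V|x|^p\,dx=\frac1{n+p}\sum_Fh_F\int_F|x|^p\,d\mathcal H^{n-1}.
\end{equation}

\begin{numlemma}[General dimension]\label{num:constants}
For $n\ge2$, the optimal density of a packing of equal balls in $\R^n$
is less than $(0.96)^n$. If $0<\alpha\le1$ and
$p\ge200n+40\log(1/\alpha)$, then $(0.97)^p\le\alpha\,10^{-2n}/16$.
\end{numlemma}

\begin{proof}
For $n=2$ the optimal density is $\pi/\sqrt{12}<0.91<(0.96)^2$, see~\cite{FT}.
For $n\ge3$ use Blichfeldt's bound $(n+2)2^{-(n+2)/2}$~\cite{Blichfeldt}.
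At $n=3$ it is less than $0.884<(0.96)^3$. Each further dimension
multiplies it by at most $6/(5\sqrt2)<0.96$. For the second claim,
$0.97<e^{-0.03}$ and $e^6>400$ give $(0.97)^p\le\alpha\,400^{-n}$.
\end{proof}

\begin{numlemma}[Hexagon]\label{num:hexagon}
Let $V$ be the regular hexagon of inradius one centered at the origin,
and let $F$ be an edge. For $p\ge60$,
\[
 \int_V|x|^p\,dx\int_F|x|^{2-p}\,d\mathcal H^1>\frac{16}3 .
\]
\end{numlemma}

\begin{proof}
On $F$ one has $|x|^2=1+t^2$ with $|t|\le1/\sqrt3$. By~\eqref{eq:radial}
and $1+u^2/3\ge(2+2u)/3$,
\[
 \int_V|x|^p\,dx=\frac{2\sqrt3}{\beta+1}\int_0^1(1+u^2/3)^\beta\,du
 \ge\frac{2\sqrt3\,(4/3)^{\beta+1}}{(\beta+1)^2}.
\]
The bound $(1+t^2)^{1-\beta}\ge1-(\beta-1)t^2$ gives
$\int_F|x|^{2-p}\ge4/(3\sqrt{\beta-1})$. The product of the two lower
bounds has logarithmic derivative at least $\log(4/3)-2/31-1/58>0$ for
$\beta\ge30$. At $\beta=30$, since $(4/3)^{31}>7400$, it exceeds
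$4.6\cdot7400/(961\cdot5.4)>6$.
\end{proof}

\begin{numlemma}[Truncated octahedron]\label{num:bcc}
Let $V$ be the Voronoi cell of $2\Z^3\cup(2\Z^3+(1,1,1))$, and let $F$ be
a hexagonal facet. For $p\ge30$,
\[
 \int_V|x|^p\,dx\int_F|x|^{2-p}\,d\mathcal H^2>3\sqrt3 .
\]
\end{numlemma}

\begin{proof}
The six squares have area $1/2$ and lie at distance $1$ from the origin.
The eight hexagons lie at distance $\sqrt3/2$. They have area
$3\sqrt3/4>0.41\pi$ and squared inradius $3/8$. The integral of $|x|^p$
over a hexagon is at least its integral over the concentric disc of
squared radius $0.41$, since the integrand increases radially.
For $\beta\ge15$, \eqref{eq:radial} gives
\[
 \int_V|x|^p\,dx\ge\frac1{2\beta+3}
 \left[4\sqrt3\,\pi\,\frac{1.16^{\beta+1}-0.75^{\beta+1}}{\beta+1}+3\right]
 \ge\frac1{2\beta+3}\left[\frac{21.5\cdot1.16^{\beta+1}}{\beta+1}+3\right].
\]
Integration over the inscribed disc gives
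\[
 \int_F|x|^{2-p}\,d\mathcal H^2
 \ge\pi\,\frac{(3/4)^{2-\beta}-(9/8)^{2-\beta}}{\beta-2}
 \ge\frac{0.99\,\pi\,(4/3)^{\beta-2}}{\beta-2}.
\]
The product of the two lower bounds is a sum of two terms. Each has
logarithmic derivative at least $\log(4/3)-1/16-2/33-1/13>0$.
At $\beta=15$ one has $1.16^{16}>10.74$ and $(4/3)^{13}>42$. The two
bounds then exceed $0.528$ and $10$, and $5.28>3\sqrt3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} S.~Ahrend and M.~Dutour Sikiri\'c, \emph{New best-known
coverings, packing-coverings and quantizers in low dimensions},
arXiv:2609.30513.

\bibitem{AI} A.~D.~Ayd{\i}n and M.~Iacobelli, \emph{Local crystallization
in three-dimensional quantization}, arXiv:2610.28547.

\bibitem{BS} E.~S.~Barnes and N.~J.~A.~Sloane, \emph{The optimal lattice
quantizer in three dimensions}, SIAM J. Algebraic Discrete Methods
\textbf{4} (1983), 30--41.

\bibitem{Blichfeldt} H.~F.~Blichfeldt, \emph{The minimum value of
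quadratic forms, and the closest packing of spheres}, Math. Ann.
\textbf{101} (1929), 605--608.

\bibitem{BJM} G.~Bouchitt\'e, C.~Jimenez and R.~Mahadevan,
\emph{Asymptotic analysis of a class of optimal location problems},
J. Math. Pures Appl. \textbf{95} (2011), 382--419.

\bibitem{BCR} D.~P.~Bourne, F.~Cagnetti and S.~M.~Roper, \emph{Optimality
of the BCC lattice among 3D lattice quantizers}, arXiv:2610.39705.

\bibitem{BC} D.~P.~Bourne and R.~Cristoferi, \emph{Asymptotic optimality
of the triangular lattice for a class of optimal location problems},
Comm. Math. Phys. \textbf{387} (2021), 1549--1602.

\bibitem{BPT} D.~P.~Bourne, M.~A.~Peletier and F.~Theil, \emph{Optimality
of the triangular lattice for a particle system with Wasserstein
interaction}, Comm. Math. Phys. \textbf{329} (2014), 117--140.

\bibitem{CFR} H.~S.~M.~Coxeter, L.~Few and C.~A.~Rogers, \emph{Covering
space with equal spheres}, Mathematika \textbf{6} (1959), 147--157.

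\bibitem{FT} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel
und im Raum}, 2nd ed., Springer, 1972.

\bibitem{Gersho} A.~Gersho, \emph{Asymptotically optimal block
quantization}, IEEE Trans. Inform. Theory \textbf{25} (1979), 373--380.

\bibitem{GP} H.~Gish and J.~N.~Pierce, \emph{Asymptotically efficient
quantizing}, IEEE Trans. Inform. Theory \textbf{14} (1968), 676--683.

\bibitem{GL} S.~Graf and H.~Luschgy, \emph{Foundations of Quantization for
Probability Distributions}, Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{GLL} R.~M.~Gray, T.~Linder and J.~Li, \emph{A Lagrangian
formulation of Zador's entropy-constrained quantization theorem},
IEEE Trans. Inform. Theory \textbf{48} (2002), 695--707.

\bibitem{GN} R.~M.~Gray and D.~L.~Neuhoff, \emph{Quantization},
IEEE Trans. Inform. Theory \textbf{44} (1998), 2325--2383.

\bibitem{KV} T.~Koch and G.~Vazquez-Vilar, \emph{A rigorous approach to
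high-resolution entropy-constrained vector quantization},
IEEE Trans. Inform. Theory \textbf{64} (2018), 2609--2625.

\bibitem{LE} C.~T.~Li and A.~El~Gamal, \emph{Strong functional
representation lemma and applications to coding theorems},
IEEE Trans. Inform. Theory \textbf{64} (2018), 6967--6978.

\bibitem{LL} C.~W.~Ling and C.~T.~Li, \emph{Rejection-sampled universal
quantization for smaller quantization errors}, arXiv:2402.03030.

\bibitem{Liu} T.~Liu, \emph{Optimality of the $D_4$ lattice quantizer},
arXiv:2611.00100.

\bibitem{Luo} S.~Luo, \emph{The BCC lattice is the optimal 3D lattice
quantizer for all $p\ge1$}, arXiv:2611.09523.

\bibitem{LX} S.~Luo and B.~Xie, \emph{On sharp stability of the BCC
quantizer}, arXiv:2610.26553.

\bibitem{Mulgund} A.~Mulgund, \emph{Stochastic domination of Gaussian
maxima: a resolution of the weak simplex conjecture}, arXiv:2607.14087.

\bibitem{Ordentlich} O.~Ordentlich, \emph{The Voronoi spherical CDF for
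lattices and linear codes: new bounds for quantization and coding},
arXiv:2506.19791.

\bibitem{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and
functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem{Sidak} Z.~\v{S}id\'ak, \emph{Rectangular confidence regions for
the means of multivariate normal distributions}, J. Amer. Statist. Assoc.
\textbf{62} (1967), 626--633.

\bibitem{SV} N.~J.~A.~Sloane and V.~A.~Vaishampayan, \emph{A Zador-like
formula for quantizers based on periodic tilings}, arXiv:math/0207146.

\bibitem{SW} S.~J.~Szarek and E.~Werner, \emph{A nonsymmetric correlation
inequality for Gaussian measure}, J. Multivariate Anal. \textbf{68}
(1999), 193--211.

\bibitem{Zador} P.~L.~Zador, \emph{Asymptotic quantization error of
continuous signals and the quantization dimension},
IEEE Trans. Inform. Theory \textbf{28} (1982), 139--149.

\end{thebibliography}
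\end{document}
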